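\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{cor}[thm]{{\bf Corollary}}
\newtheorem{lemma}[thm]{{\bf Lemma}}
\newtheorem{claim}[thm]{{\bf Claim}}

\theoremstyle{definition}
\newtheorem{define}[thm]{{\bf Definition}}
\newtheorem{note}[thm]{{\bf Note}}
\newtheorem{question}[thm]{{\bf Question}}

\newcommand{\cf}{\mathord{\mathrm{cf}}}
\newcommand{\dom}{\mathord{\mathrm{dom}}}
\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\fraku}{\mathfrak{u}}

\title[Non-monotonicity of the ultrafilter number function]{A short proof of the non-monotonicity of the ultrafilter number function}
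\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Usuba constructed, from large cardinals, models of six ways in which the ultrafilter number function can fail to be monotone. We give a short proof of his theorem from the same assumptions. The new ingredient is a $\theta$-closed, $\theta^+$-c.c.\ poset which makes every uniform ultrafilter over a given cardinal $\theta$-decomposable. It is analyzed by a $\Delta$-system argument, and it removes the need for least functions, non-reflecting stationary sets, and PCF theory.
\end{abstract}

\maketitle

\section{Introduction}
The ultrafilter number $\fraku(\ka)$ of an infinite cardinal $\ka$ is the least size of a base for a uniform ultrafilter over $\ka$. Raghavan and Shelah \cite{RS} discovered that if $\ka$ carries a suitable indecomposable ultrafilter, then adding Cohen reals can make $\fraku(\ka)$ smaller than $2^\ka$. Building on this, Usuba \cite{U} showed that the function $\ka \mapsto \fraku(\ka)$ need not be monotone. The purpose of this paper is to give a simpler proof of his main theorem.

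\begin{thm}[Usuba, Theorem 1.2 in \cite{U}]\label{main}
Each of the following is consistent, relative to the large cardinal named after it.
\begin{enumerate}
\item $\fraku(\ka)<\fraku(\la)$ for some $\la<\ka$ (a measurable; Theorem \ref{meas}).
\item $\fraku(\om_{\om+1})<\fraku(\om_1)$ (a supercompact; Theorem \ref{succ}).
\item $\fraku(\ka^+)<\fraku(\ka)$ for some singular $\ka$ of cofinality $\om_1$ (a strongly compact; Theorem \ref{compact}).
\item $\fraku(\ka^+)<\fraku(\om_1)$ for some regular $\ka$ (a strongly compact; Theorem \ref{compact}).
\item $\fraku(\ka)<\fraku(\om_\om)$ for some $\ka>\om_\om$ (a measurable; Corollary \ref{last}).
\item $\fraku(\ka^{+\om_1})<\fraku(\om_\om)$ for some $\ka$ (a strongly compact; Corollary \ref{last}).
\end{enumerate}
\end{thm}

All the models are obtained by adding $\mu$ Cohen reals, where $\mu$ is a singular strong limit cardinal of uncountable cofinality $\theta$. For $\la<\mu$, we have $\fraku(\la) \le \mu$ in the extension exactly when $\la$ carries a $\theta$-indecomposable uniform filter in the ground model (Theorem \ref{cohen}). Items (1)--(4) follow at once. This part of our proof is a condensed form of arguments in \cite{RS} and \cite{U}.

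The difficulty lies in (5) and (6). Here one needs a ground model with a large cardinal in which $\om_\om$ carries no $\theta$-indecomposable uniform ultrafilter. In Section 6 of \cite{U}, it is obtained from a lemma of Donder \cite{D} on minimal functions, a diagonal form of the Prikry--Silver reflection theorem, and an iteration adding a sequence of non-reflecting stationary sets with a strong form of mutual stationarity. (Wu \cite{W} has recently given a short proof of a relative of Donder's lemma at $\om_\om$.) The proof of (6) also depends on Section 7 of \cite{U}, and so on PCF scales and on theorems of Kanamori \cite{Ka} and of Kunen and Prikry \cite{KP}. Proposition 8.5 in \cite{U} gives another route to (5), through Donder's core model theorem, but that route is not available in the presence of a strongly compact cardinal.

We use none of these tools. Instead we prove the following, in which the cofinality of $\la$ plays no role.

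\begin{thm}[Theorem \ref{kill}]
Let $\theta$ be a regular uncountable cardinal with $\theta^{<\theta}=\theta$, and let $\la>\theta$ be a cardinal. Some $\theta$-closed, $\theta^+$-c.c.\ poset of size $\le \la^\theta$ forces that no cardinal in the interval $[\theta,\la]$ carries a $\theta$-indecomposable uniform filter.
\end{thm}

The poset adds a coloring satisfying a triangle inequality. The inequality is modeled on subadditive colorings, which are known to rule out indecomposable ultrafilters over regular cardinals (see Lambie-Hanson and Rinot \cite{LHR}). Amalgamating two conditions while prescribing one new edge is a familiar method for generic graphs (e.g., Komj\'ath and Shelah \cite{KS}). What is new here, as far as we know, is to color pairs of \emph{small subsets} of $\la$, and to waive the inequality at the points of those subsets.

Apart from textbook facts, the only result we quote is a theorem of Ben-David and Magidor. As in \cite{U}, it provides the ground model for (2), and it is used nowhere else.

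\section{Preliminaries}
All filters are proper. A filter over a cardinal $\la$ is \emph{uniform} if all its members have size $\la$. Every uniform filter extends to a uniform ultrafilter: first add the complements of all sets of size $<\la$. A \emph{base} for an ultrafilter $\calU$ is a subfamily of $\calU$ containing a subset of each member of $\calU$.

Let $\theta$ be a regular cardinal. A filter $\calF$ over $\la$ is \emph{$\theta$-indecomposable} if for every $f:\la \to \theta$ there is $\gamma<\theta$ with $\{\alpha<\la \mid f(\alpha)<\gamma\} \in \calF$. Otherwise it is \emph{$\theta$-decomposable}.

\begin{lemma}\label{easy}
Let $\theta$ be regular.
\begin{enumerate}
\item If $\cf(\la)=\theta$, then every uniform filter over $\la$ is $\theta$-decomposable.
\item If $\ka>\theta$, then every $\ka$-complete ultrafilter is $\theta$-indecomposable.
\item If $\ka$ is strongly compact, then every regular $\la \ge \ka$ carries a $\ka$-complete uniform ultrafilter.
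\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix an increasing cofinal sequence $\seq{\la_\xi \mid \xi<\theta}$ in $\la$, and let $f(\alpha)$ be the least $\xi$ with $\alpha<\la_\xi$. Each set $\{\alpha \mid f(\alpha)<\gamma\}$ is bounded in $\la$. For (2), every function into $\theta$ is constant on a set in the ultrafilter. For (3), extend the filter of co-bounded subsets of $\la$ to a $\ka$-complete ultrafilter.
\end{proof}

A poset is \emph{$\theta$-closed} if descending sequences of length $<\theta$ have lower bounds. We use the following standard facts (see \cite{J}, \cite{Ku}).
\begin{itemize}
\item (The $\Delta$-system lemma) If $\theta^{<\theta}=\theta$, then every $\theta^+$-sequence of sets of size $<\theta$ has a subsequence of length $\theta^+$ with constant pairwise intersection.
\item (L\'evy and Solovay) If $\ka$ is measurable, or strongly compact, then it remains so after forcing with a poset of size $<\ka$.
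\item The poset $\Add(\om_2,1)$, which adds a Cohen subset of $\om_2$, forces $2^{\om_1}=\om_2$.
\end{itemize}

\begin{thm}[Ben-David and Magidor \cite{BM}]\label{BM}
Relative to a supercompact cardinal, it is consistent that $\om_{\om+1}$ carries a uniform ultrafilter which is $\om_n$-indecomposable for all $0<n<\om$.
\end{thm}

\section{Ultrafilter numbers in Cohen extensions}
In this section, $\theta$ is a regular uncountable cardinal and $\mu>\theta$ is a strong limit cardinal of cofinality $\theta$. Fix an increasing cofinal sequence $\seq{\mu_\xi \mid \xi<\theta}$ in $\mu$. For a set $S$, let $\bbC_S$ be the poset of finite partial functions from $S$ to $2$. Thus $\bbC_\mu$ adds $\mu$ Cohen reals, has the c.c.c., and preserves cofinalities.

For a $\bbC_\mu$-name $\dot A$ and an ordinal $\alpha$, fix a maximal antichain of conditions deciding $\alpha \in \dot A$. Let $s(\dot A,\alpha)$ be the union of their domains, which is a countable subset of $\mu$. Then:
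\begin{equation}\tag{$\dagger$}
\text{if $q \Vdash \alpha \in \dot A$ and $s(\dot A,\alpha) \subseteq S$, then $q \restriction S \Vdash \alpha \in \dot A$.}
\end{equation}
This is because any member of the antichain which is compatible with $q\restriction S$ is compatible with $q$.

The next lemma takes the place of Lemmas 4.1 and 4.2 in \cite{U}, and uses the same diagonalization.

\begin{lemma}\label{split}
$\bbC_\mu$ forces that for every sequence $\seq{A_i \mid i<\mu}$ of unbounded subsets of $\theta$, there is $B \subseteq \theta$ such that both $B$ and $\theta \setminus B$ meet every $A_i$.
\end{lemma}
\begin{proof}
Let $p$ force that each $\dot A_i$ is unbounded in $\theta$. For $\xi<\theta$, the set
\[
S_\xi=\bigcup\{s(\dot A_i,\alpha) \mid i<\mu_\xi,\ \alpha<\theta\}
\]
has size $<\mu$. So we can choose pairwise distinct $\beta_\xi \in \mu \setminus S_\xi$ for $\xi<\theta$. Let $\dot B$ name the set of all $\xi<\theta$ such that the generic function has value $1$ at $\beta_\xi$.

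Let $q \le p$, $i<\mu$, and $e<2$. For all sufficiently large $\xi<\theta$ we have $i<\mu_\xi$ and $\beta_\xi \notin \dom(q)$. Take such a $\xi$ and $r \le q$ with $r \Vdash \xi \in \dot A_i$. Then
\[
q \cup (r \restriction S_\xi) \cup \{\seq{\beta_\xi,e}\}
\]
is a condition below $q$. It forces $\xi \in \dot A_i$ by $(\dagger)$, and it forces $\xi \in \dot B$ if $e=1$ and $\xi \notin \dot B$ if $e=0$. By density, $p$ forces that $\dot B$ is as required.
\end{proof}

In the following theorem, (1) is due to Raghavan and Shelah \cite{RS}. The passage to the ground model in (2) is taken from Section 6 of \cite{U}.

\begin{thm}\label{cohen}
Let $\la<\mu$ be an infinite cardinal.
\begin{enumerate}
\item If $\la$ carries a $\theta$-indecomposable uniform filter, then $\bbC_\mu$ forces $\fraku(\la) \le \mu$.
\item Otherwise, $\bbC_\mu$ forces $\fraku(\la)>\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
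(1). Let $\calF$ be such a filter and let $G$ be generic. In $V[G]$, extend $\calF$ to a uniform ultrafilter $\calU$. For $\xi<\theta$ and $R \subseteq \la \times \bbC_{\mu_\xi}$ in $V$, put
\[
R_G=\{\alpha<\la \mid \seq{\alpha,q} \in R \text{ for some } q \in G\}.
\]
There are at most $\mu$ such sets, since $\mu$ is strong limit in $V$. We check that those which belong to $\calU$ form a base.

Let $A \in \calU$ have the name $\dot A$. In $V$, choose $f:\la \to \theta$ with $s(\dot A,\alpha) \subseteq \mu_{f(\alpha)}$ for all $\alpha<\la$; this is possible as $\cf(\mu)>\om$. Take $\xi<\theta$ with $D=\{\alpha \mid f(\alpha)<\xi\} \in \calF$, and let
\[
R=\{\seq{\alpha,q} \in D \times \bbC_{\mu_\xi} \mid q \Vdash \alpha \in \dot A\}.
\]
By $(\dagger)$ we have $R_G=A \cap D$, and this set is in $\calU$.

(2). Suppose $p$ forces that $\dot \calU$ is a uniform ultrafilter over $\la$ with a base $\{\dot X_i \mid i<\mu\}$, repetitions allowed. Then $p$ forces that $\dot \calU$ is $\theta$-indecomposable. Indeed, work in an extension by a generic containing $p$, and suppose $f:\la \to \theta$ witnesses that $\calU$ is $\theta$-decomposable. Then each image $f[X_i]$ is unbounded in $\theta$. Take $B$ from Lemma \ref{split} for these images. Neither $f^{-1}(B)$ nor its complement includes any $X_i$, which is impossible.

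In $V$, let $\calF=\{X \subseteq \la \mid p \Vdash X \in \dot \calU\}$. This is a uniform filter. Given $f:\la \to \theta$ in $V$, the condition $p$ forces that $\{\alpha \mid f(\alpha)<\gamma\} \in \dot\calU$ for some $\gamma<\theta$. By the c.c.c., the least such $\gamma$ has only countably many possible values. If $\gamma^*<\theta$ bounds them, then $\{\alpha \mid f(\alpha)<\gamma^*\} \in \calF$. So $\calF$ is $\theta$-indecomposable, contrary to the assumption of (2).
\end{proof}

Above any cardinal there are strong limit cardinals of cofinality $\theta$. Hence we have:

\begin{cor}\label{transfer}
Let $\theta$ be regular uncountable and let $\ka$, $\la$ be infinite cardinals. Suppose $\ka$ carries a $\theta$-indecomposable uniform filter and $\la$ does not. Then $\fraku(\ka)<\fraku(\la)$ holds in some extension by Cohen reals.
\end{cor}

\section{Models without monotonicity 1}
We first apply Corollary \ref{transfer} with $\theta=\om_1$ and $\cf(\la)=\om_1$. In this case its hypothesis on $\la$ holds by Lemma \ref{easy}(1).

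\begin{thm}\label{meas}
If $\ka$ is measurable, then $\fraku(\ka)<\fraku(\om_1)$ holds in some extension by Cohen reals.
\end{thm}
\begin{proof}
A normal measure over $\ka$ is uniform, and it is $\om_1$-indecomposable by Lemma \ref{easy}(2).
\end{proof}

\begin{thm}\label{succ}
Relative to a supercompact cardinal, $\fraku(\om_{\om+1})<\fraku(\om_1)$ is consistent.
\end{thm}
\begin{proof}
Apply Corollary \ref{transfer} in the model of Theorem \ref{BM}.
\end{proof}

\begin{note}
Such a ground model is needed. If $\fraku(\om_{\om+1})<\fraku(\om_1)$, then $\om_{\om+1}$ carries an $\om_1$-indecomposable uniform ultrafilter (Corollary 5.2 in \cite{U}).
\end{note}

\begin{thm}\label{compact}
If $\ka$ is strongly compact, then each of $\fraku(\ka^{+\om_1+1})<\fraku(\ka^{+\om_1})$ and $\fraku(\ka^+)<\fraku(\om_1)$ holds in some extension by Cohen reals.
\end{thm}
\begin{proof}
By Lemma \ref{easy}(2) and (3), both $\ka^{+\om_1+1}$ and $\ka^+$ carry $\om_1$-indecomposable uniform ultrafilters.
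\end{proof}

In these extensions $\ka^{+\om_1}$ is singular of cofinality $\om_1$ and $\ka$ is regular. So we have proved (1)--(4) of Theorem \ref{main}.

\section{Models without monotonicity 2}
To apply Corollary \ref{transfer} with $\la=\om_\om$, we have to arrange its hypothesis on $\la$ by forcing. Until the end of the proof of Theorem \ref{kill}, let $\theta$ be a regular uncountable cardinal with $\theta^{<\theta}=\theta$, let $\la>\theta$ be a cardinal, and let $I$ be the set $[\la]^\theta$ of the ground model.

The plan is to add a function $f(x,\cdot):\la \to \theta$ for each $x \in I$, together with a coloring $c$ of the pairs from $I$. Outside the small set $x \cup y$, the functions $f(x,\cdot)$ and $f(y,\cdot)$ will never both be below $c(x,y)$. An indecomposable filter would give a bound for each function, and by genericity some $c(x,y)$ is at least as large as both bounds.

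\begin{define}
$\bbP$ is the set of all $p=\seq{a_p,b_p,f_p,c_p}$ such that $a_p \in [I]^{<\theta}$, $b_p \in [\la]^{<\theta}$, $f_p:a_p \times b_p \to \theta$, $c_p:[a_p]^2 \to \theta$, and
\begin{equation}\tag{$*$}
c_p(x,y) \le \max\{f_p(x,\beta),f_p(y,\beta)\}
\end{equation}
for all distinct $x,y \in a_p$ and all $\beta \in b_p \setminus (x \cup y)$. We let $q \le p$ if each coordinate of $q$ includes the corresponding coordinate of $p$.
\end{define}

Clearly $\size{\bbP} \le \la^\theta$. The coordinatewise union of a descending sequence of length $<\theta$ is a condition, so $\bbP$ is $\theta$-closed. Let us say that $p$ and $q$ \emph{agree} if $f_p \cup f_q$ and $c_p \cup c_q$ are functions.

\begin{lemma}\label{amal}
Suppose $p,q \in \bbP$ agree.
\begin{enumerate}
\item $p$ and $q$ are compatible.
\item If $x \in a_p \setminus a_q$, $y \in a_q \setminus a_p$, and $b_p \cap b_q \subseteq x \cup y$, then for every $\gamma<\theta$ there is $r \le p,q$ with $c_r(x,y)=\gamma$.
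\end{enumerate}
\end{lemma}
\begin{proof}
We prove both at once. Let $a=a_p \cup a_q$ and $b=b_p \cup b_q$. Extend $c_p \cup c_q$ to $c:[a]^2 \to \theta$ by giving every new pair the value $0$, except that in (2) the new pair $\{x,y\}$ gets the value $\gamma$. Take $\delta<\theta$ above all values of $c$. Extend $f_p \cup f_q$ to $f:a \times b \to \theta$ by giving every new point the value $\delta$. It suffices to check $(*)$ for $r=\seq{a,b,f,c}$.

Let $u,v \in a$ be distinct and let $\beta \in b \setminus (u \cup v)$. The inequality is trivial if $c(u,v)=0$, or if one of $\seq{u,\beta}$, $\seq{v,\beta}$ is a new point. So assume $c(u,v)>0$ and
\[
\seq{u,\beta},\seq{v,\beta} \in (a_p \times b_p) \cup (a_q \times b_q).
\]
Then $\{u,v\}$ is not the pair $\{x,y\}$ of (2). For otherwise $x \notin a_q$ gives $\beta \in b_p$ and $y \notin a_p$ gives $\beta \in b_q$, so that $\beta \in x \cup y=u \cup v$.

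Hence $\{u,v\}$ is an old pair, and by symmetry we may assume $u,v \in a_p$. If $\beta \in b_p$, the inequality holds because $p$ is a condition. If not, both points lie in $a_q \times b_q$, and it holds because $q$ is a condition.
\end{proof}

In particular, for $x \in I$ and $\beta<\la$, the set of conditions $p$ with $\seq{x,\beta} \in a_p \times b_p$ is dense. Indeed, a condition outside this set agrees with any $q$ such that $a_q=\{x\}$ and $b_q=\{\beta\}$.

\begin{lemma}\label{delta}
For any conditions $p_\xi$ $(\xi<\theta^+)$, there are $Z \in [\theta^+]^{\theta^+}$ and $a \in [I]^{<\theta}$ such that for all distinct $\eta,\xi \in Z$, the conditions $p_\eta$ and $p_\xi$ agree and $a_{p_\eta} \cap a_{p_\xi}=a$. In particular $\bbP$ has the $\theta^+$-c.c.
\end{lemma}
\begin{proof}
Thin out so that the sets $a_{p_\xi}$ and the sets $b_{p_\xi}$ form $\Delta$-systems, with roots $a$ and $b$. There are at most $\theta^{<\theta}=\theta$ possibilities for $f_{p_\xi} \restriction (a \times b)$ and $c_{p_\xi} \restriction [a]^2$, so we can thin out again to make these constant. The chain condition now follows from Lemma \ref{amal}(1).
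\end{proof}

\begin{thm}\label{kill}
$\bbP$ preserves cofinalities, and it forces that every $\theta$-indecomposable filter over $\la$ has a member of size $\le \theta$. Hence it forces that no cardinal in $[\theta,\la]$ carries a $\theta$-indecomposable uniform filter.
\end{thm}
\begin{proof}
Cofinalities are preserved since $\bbP$ is $\theta$-closed and has the $\theta^+$-c.c. Let $G$ be generic, and put $f=\bigcup_{p \in G} f_p$ and $c=\bigcup_{p \in G} c_p$. Then $f:I \times \la \to \theta$ and $c:[I]^2 \to \theta$, and they satisfy $(*)$ for all distinct $x,y \in I$ and all $\beta \in \la \setminus (x \cup y)$.

\begin{claim}
For every $g:I \to \theta$ in $V[G]$, there are distinct $x,y \in I$ with $c(x,y)=\max\{g(x),g(y)\}$.
\end{claim}
\begin{proof}
Work in $V$, and let $p \Vdash \dot g:\check I \to \theta$. By recursion on $\xi<\theta^+$, choose $x_\xi \in I$, and then $p_\xi \le p$ and $\gamma_\xi<\theta$, so that:
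\begin{enumerate}
\item[(a)] $x_\xi \neq x_\eta$ and $b_{p_\eta} \subseteq x_\xi$ for all $\eta<\xi$.
\item[(b)] $x_\xi \in a_{p_\xi}$ and $p_\xi \Vdash \dot g(\check x_\xi)=\gamma_\xi$.
\end{enumerate}
We can meet (a) because $\bigcup_{\eta<\xi} b_{p_\eta}$ has size $\le \theta$, and so it is included in more than $\theta$ members of $I$.

Take $Z$ and $a$ from Lemma \ref{delta}. Since $\size{a}<\theta$, there are $\eta<\xi$ in $Z$ with $x_\eta,x_\xi \notin a$. Then $x_\eta \in a_{p_\eta} \setminus a_{p_\xi}$ and $x_\xi \in a_{p_\xi} \setminus a_{p_\eta}$. Moreover $b_{p_\eta} \cap b_{p_\xi} \subseteq x_\xi$ by (a). Lemma \ref{amal}(2) gives $r \le p_\eta,p_\xi$ with $c_r(x_\eta,x_\xi)=\max\{\gamma_\eta,\gamma_\xi\}$. So the conditions forcing the conclusion are dense below $p$.
\end{proof}

In $V[G]$, let $\calF$ be a $\theta$-indecomposable filter over $\la$. For each $x \in I$, choose $g(x)<\theta$ with
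\[
X_x=\{\beta<\la \mid f(x,\beta)<g(x)\} \in \calF.
\]
Take $x$ and $y$ from the claim. If $\beta \in X_x \cap X_y$, then $\max\{f(x,\beta),f(y,\beta)\}<c(x,y)$, so $\beta \in x \cup y$ by $(*)$. Thus $X_x \cap X_y$ is a member of $\calF$ of size $\le \theta$.

For the last assertion, the cardinal $\theta$ is covered by Lemma \ref{easy}(1). If $\theta<\nu \le \la$, a $\theta$-indecomposable uniform filter over $\nu$ would generate a $\theta$-indecomposable filter over $\la$ with no member of size $\le \theta$.
\end{proof}

For (6) we also need an indecomposable filter over $\ka^{+\om_1}$. We take a limit of ultrafilters, as in Section 2 of Jirattikansakul, Oren and Rinot \cite{JOR}; a similar limit appears in Section 7 of \cite{U}.

\begin{lemma}\label{limit}
If $\ka$ is strongly compact, then $\ka^{+\om_1}$ carries an $\om_2$-indecomposable uniform filter.
\end{lemma}
\begin{proof}
For $i<\om_1$, let $\ka_i=\ka^{+i+1}$, and let $\calU_i$ be a $\ka$-complete uniform ultrafilter over $\ka_i$. Then
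\[
\calF=\{X \subseteq \ka^{+\om_1} \mid X \cap \ka_i \in \calU_i \text{ for all } i<\om_1\}
\]
is a uniform filter. Given $f:\ka^{+\om_1} \to \om_2$, each $f \restriction \ka_i$ takes a constant value $\gamma_i$ on a set in $\calU_i$. If $\gamma<\om_2$ is above all the $\gamma_i$, then $\{\alpha \mid f(\alpha)<\gamma\} \in \calF$.
\end{proof}

\begin{cor}\label{last}
\begin{enumerate}
\item If $\ka$ is measurable, then in some forcing extension $\om_\om<\ka$ and $\fraku(\ka)<\fraku(\om_\om)$.
\item If $\ka$ is strongly compact, then in some forcing extension $\fraku(\ka^{+\om_1})<\fraku(\om_\om)$.
\end{enumerate}
\end{cor}
\begin{proof}
Force with $\Add(\om_2,1)$, so that $\om_2^{<\om_2}=\om_2$. Then force with $\bbP$ for $\theta=\om_2$ and $\la=\om_\om$. Both posets have size $<\ka$, so $\ka$ remains measurable, respectively strongly compact, and in particular $\om_\om<\ka$.

In the resulting model, $\om_\om$ carries no $\om_2$-indecomposable uniform filter by Theorem \ref{kill}. But $\ka$ carries one by Lemma \ref{easy}(2), and in the strongly compact case so does $\ka^{+\om_1}$ by Lemma \ref{limit}. Now apply Corollary \ref{transfer} with $\theta=\om_2$.
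\end{proof}

This gives (5) and (6), and completes the proof of Theorem \ref{main}. We close with a question about the poset.

\begin{question}
Can $\bbP$ be replaced, in Theorem \ref{kill}, by the poset adding $\la^\theta$ Cohen subsets of $\theta$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BM} S. Ben-David and M. Magidor, \emph{The weak $\square^*$ is really weaker than the full $\square$}, J. Symbolic Logic 51 (1986), 1029--1033.
\bibitem{D} H.-D. Donder, \emph{Regularity of ultrafilters and the core model}, Israel J. Math. 63 (1988), 289--322.
\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{JOR} S. Jirattikansakul, I. Oren and A. Rinot, \emph{A model for global compactness}, arXiv:2412.13584.
\bibitem{Ka} A. Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. 220 (1976), 393--399.
\bibitem{KS} P. Komj\'ath and S. Shelah, \emph{Finite subgraphs of uncountably chromatic graphs}, arXiv:math/0212064.
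\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.
\bibitem{KP} K. Kunen and K. Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic 36 (1971), 650--652.
\bibitem{LHR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends III: Subadditive colorings}, arXiv:2106.10730.
\bibitem{RS} D. Raghavan and S. Shelah, \emph{A small ultrafilter number at smaller cardinals}, Arch. Math. Logic 59 (2020), 325--334.
\bibitem{U} T. Usuba, \emph{Monotonicity of the ultrafilter number function}, arXiv:2501.14988.
\bibitem{W} F. Wu, \emph{A large ultrafilter number at $\aleph_\omega$}, arXiv:2611.17643.
\end{thebibliography}

\end{document}
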